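# A Proof of the Stronger Square Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A square is a nonempty string of the form $uu$. Brlek and Li proved that a string of length $n$ has fewer than $n$ distinct square substrings. In 2014, Jonoska, Manea, and Seki conjectured a stronger bound: a binary string whose rarer letter occurs $k\ge2$ times has at most $\frac{2k-1}{2k+2}n$ distinct squares. We prove this conjecture and extend it to every alphabet. We also find the next term: for $n\ge250k^2$, the maximum over binary strings is $\frac{2k-1}{2k+2}n-\frac{19}{36}k+O(1)$.

The proof uses the count behind the cycle-cover inequality of Chukhin, Kulikov, Mihajlin, and Smal for superstrings. Lyndon words give independent cycles in the Rauzy graphs of a string, and the cycle ranks of these graphs add up to its length. We locate a part of this total that squares cannot use.

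## 1 Counting Distinct Squares

For a string $w$ of length $n$, let $\operatorname{Sq}(w)$ be the number of its distinct nonempty substrings of the form $uu$. Fraenkel and Simpson [FS98] proved that $\operatorname{Sq}(w)<2n$ and conjectured that $\operatorname{Sq}(w)<n$. They also constructed binary strings with $n-\sqrt{25n/6}-O(1)$ squares. The upper bound was lowered to $2n-\Theta(\log n)$ [Ili07] and then to $11n/6$ [DFT15]. Brlek and Li proved the conjecture [BL22] and later obtained $n-\Theta(\log n)$ [BL23]. Their method has since been applied to higher powers [LPR22, TGI26] and to circular strings [LS26, Ham26].

The construction of Fraenkel and Simpson consists of long runs of one letter, separated by single copies of the other. Jonoska, Manea, and Seki [JMS14] asked how the number of squares depends on the number of separators. Their *stronger square conjecture* states that a binary string whose rarer letter occurs $k\ge2$ times satisfies
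$$\operatorname{Sq}(w)\le\frac{2k-1}{2k+2}\,n .$$
They verified it for several classes of strings and showed that the coefficient cannot be lowered. No bound in terms of $n$ alone can imply the conjecture for $k=o(\sqrt n)$, since any such bound is at least $n-O(\sqrt n)$.

### Our Contribution

We prove the stronger square conjecture (Theorem 1). It holds over any alphabet, with $k$ the number of positions that do not hold a chosen letter.

We then determine the extremal function up to an additive constant when $k$ is at most a small multiple of $\sqrt n$. Let $S(n,k)$ be the maximum of $\operatorname{Sq}(w)$ over strings $w\in\{a,b\}^n$ with exactly $k$ letters $b$. Theorems 2 and 3 give
$$S(n,k)=\frac{2k-1}{2k+2}\,n-\frac{19}{36}\,k+O(1)\qquad(k\ge2,\ n\ge250k^2).$$
All constants hidden in $O(\cdot)$ are absolute.

The same construction gives binary strings of every length $n$ with $n-\sqrt{19n/6}-O(1)$ squares, improving the constant $25/6$ of [FS98]. We do not prove that $19/6$ is optimal when $k$ is unrestricted.

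## 2 Known Technical Results

This section collects the tools we borrow, with short proofs. The indented examples are not used in any argument.

### 2.1 Substrings and Rauzy Graphs

Fix a string $w$ of length $n$. As in [CKMS26], $\operatorname{Sub}_m(w)$ is the set of length-$m$ substrings of $w$, and $\operatorname{CSub}_m(u)$ is the set of length-$m$ substrings of $u^\infty$.

For $1\le m\le n$, the *Rauzy graph* $G_m$ of *order* $m$ has vertex set $\operatorname{Sub}_{m-1}(w)$. Each string of $\operatorname{Sub}_m(w)$ is an edge from its prefix to its suffix. The underlying undirected graph is connected, so the space of rational circulations of $G_m$ has dimension
$$\mu_m=|\operatorname{Sub}_m(w)|-|\operatorname{Sub}_{m-1}(w)|+1 .$$
These dimensions telescope:
$$\sum_{m=1}^n\mu_m=n.\tag{1}$$

We identify a closed walk with the circulation that counts how often it uses each edge. If $\operatorname{CSub}_m(u)\subseteq\operatorname{Sub}_m(w)$, then sliding a window along one period of $u^\infty$ gives a closed walk $C_m(u)$ with edge set $\operatorname{CSub}_m(u)$.

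**Lemma 1.** *Suppose a string of length at least $m-1$ has two occurrences in $w$. Let $U$ be the part of $w$ from the start of the first to the end of the second. Then $\operatorname{Sub}_m(U)$ is the edge set of a nonempty closed walk in $G_m$.*

*Proof.* Let $d$ be the distance between the occurrences. Then $U$ has period $d$ and length at least $d+m-1$. Hence $\operatorname{Sub}_m(U)=\operatorname{CSub}_m(u)$, where $u$ is the length-$d$ prefix of $U$. ∎

### 2.2 Cycles of Lyndon Words

Order the alphabet arbitrarily. A *Lyndon word* is a nonempty string that is strictly smaller than all its nontrivial rotations. It has no period smaller than its length. Every primitive string has exactly one Lyndon rotation.

Call a Lyndon word $z$ *present at order $m$* if $|z|\le m$ and $\operatorname{CSub}_m(z)\subseteq\operatorname{Sub}_m(w)$. It is then present at every order between $|z|$ and $m$.

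The key lemma of [CKMS26] says that at most $\mu_m$ Lyndon words are present at order $m$. We need its linear form, which goes back to [BL22].

**Lemma 2** ([BL22, CKMS26]). *The walks $C_m(z)$, for $z$ present at order $m$, are linearly independent.*

*Proof.* The lexicographically smallest edge of $C_m(z)$ is the length-$m$ prefix of $z^\infty$. Suppose $z$ and $z'$ have the same smallest edge and $|z|\le|z'|$. Then $z'$ is a prefix of $z^\infty$, so it has period $|z|$, and $z'=z$. Vectors whose first nonzero coordinates are in distinct positions are independent. ∎

### 2.3 Charging Squares to Cycles

Let $s(z)$ be the number of distinct squares in $w$ that are powers of a rotation of the Lyndon word $z$. Then $\operatorname{Sq}(w)=\sum_z s(z)$. This grouping by Lyndon words is also used in [TGI26].

**Lemma 3** (cf. [BL22]). *If $s(z)\ge1$, then $z$ is present at order $|z|+s(z)$. If $s(z)>|z|$, then $z$ is present at order $2|z|+s(z)$.*

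*Proof.* Put $q=|z|$. Let the longest squares counted by $s(z)$ have length $2jq$, and let there be $r$ of them. Then $s(z)\le(j-1)q+r$.

In $z^\infty$ these $r$ squares start at $r$ distinct residues modulo $q$, and every residue is at most $q-r$ steps after one of those. So every substring of $z^\infty$ of length $2jq-(q-r)$ lies inside one of the squares. This length is at least $jq+s(z)$. Finally, $s(z)>q$ forces $j\ge2$. ∎

Call $z$ *active at order $m$* if $|z|<m\le|z|+s(z)$. Active words are present by Lemma 3. A word that is present but not active is *idle*.

Define the *slack* $\delta_m$ as $\mu_m$ minus the number of words active at order $m$. Each $z$ is active at exactly $s(z)$ orders, so (1) gives
$$n-\operatorname{Sq}(w)=\sum_{m=1}^n\delta_m .\tag{2}$$
Lemma 2 has two consequences:

* The slack $\delta_m$ is at least the number of words idle at order $m$.
* If $\delta_m=0$, then every closed walk in $G_m$ is a linear combination of the walks of active words.

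> **Example.** The string $w=\mathtt{babaababaabaa}$ has length 13 and 8 squares: $s(\mathtt a)=1$, $s(\mathtt{ab})=2$, $s(\mathtt{aab})=2$, and $s(\mathtt{aabab})=3$.
>
> | $m$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
> |---|---|---|---|---|---|---|---|---|
> | $\mu_m$ | 2 | 2 | 2 | 2 | 2 | 1 | 1 | 1 |
> | active words | 0 | 1 | 1 | 2 | 1 | 1 | 1 | 1 |
> | $\delta_m$ | 2 | 1 | 1 | 0 | 1 | 0 | 0 | 0 |
>
> The slacks add up to $13-8=5$.

## 3 Optimal Bound on the Number of Squares

Fix a letter $a$, and suppose that exactly $k\ge2$ positions of $w$ hold other letters. Write
$$w=a^{x_0}b_1a^{x_1}b_2\cdots b_ka^{x_k},\qquad b_i\ne a,\quad x_i\ge0 .$$
We call $a^{x_i}$ *block $i$*.

Let $M\ge M'$ be the two largest terms of $x_0,\dots,x_k$, counted with multiplicity, and put $\Delta=M-M'$. The *depth* of block $i$ is $\max(M'-x_i,0)$. If $Y$ is the sum of all depths, then
$$n=(k+1)M'+k+\Delta-Y.\tag{3}$$
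Finally, put
$$p=M+1,\qquad E=\sum_{m>p}\delta_m,\qquad X=\frac{2k-1}{2k+2}\,n-\operatorname{Sq}(w).$$

### 3.1 Upper Bound

**Theorem 1.** *If exactly $k\ge2$ positions of a length-$n$ string $w$ hold letters other than $a$, then*
$$\operatorname{Sq}(w)\le\frac{2k-1}{2k+2}\,n .$$

By (2), we must find total slack $3n/(2k+2)$, which is about one and a half average blocks. The next lemma gets half a block from the longest block and a whole block from the second longest.

**Lemma 4.** *We have*
$$\sum_{m=1}^{p}\delta_m\ge\lceil M/2\rceil+M'+1 .$$
*The inequality is strict if the letters $b_i$ are not all equal.*

> **Example.** The string above has block lengths $0,1,2,1,2,2$, so $M=M'=2$. Lemma 4 gives $\delta_1+\delta_2+\delta_3\ge4$, and equality holds.

*Proof.* The word $a$ is present at orders $1,\dots,M$, and $s(a)=\lfloor M/2\rfloor$. So it is idle at $\lceil M/2\rceil$ of these orders.

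Now let $m\le M'+1$, and choose $i<j$ with $x_i,x_j\ge m-1$. Apply Lemma 1 to occurrences of $a^{m-1}$ in blocks $i$ and $j$. This gives a closed walk through the edge $a^{m-1}b_{i+1}$.

That edge has no period smaller than $m$, so it lies on no walk of an active word. It is not the loop $C_m(a)$ either. Hence the closed walk is independent of all these walks. It adds one to $\delta_m$, on top of the unit that $a$ contributes when it is idle. Summing over $m$ proves the inequality.

The slack $\delta_1$ equals the number of distinct letters of $w$. At order 1 we counted only one unit for the letters other than $a$, which proves the last claim. ∎

*Proof of Theorem 1.* By (2) and Lemma 4,
$$n-\operatorname{Sq}(w)\ge\tfrac32M'+\tfrac12\Delta+1+E .$$
Subtracting $3n/(2k+2)$ and using (3), we obtain
$$X\ge E+\frac{(k-2)(\Delta-1)+3Y}{2k+2}.\tag{4}$$
If the letters $b_i$ are not all equal, we may add 1 to the right side.

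Suppose that $X<0$. The fraction in (4) exceeds $-\frac12$, so $E=0$ and all the $b_i$ equal one letter $b$. The fraction must also be negative, so $\Delta=0$ and $3Y\le k-3$.

At most $Y$ blocks are shorter than $M$. Among the $k-1$ triples of consecutive blocks, at least $k-1-3Y\ge2$ therefore consist of blocks of length $M$. Thus the string $a^Mba^Mba^M$, of length $3p-1$, occurs twice. Lemma 1 gives $\mu_{3p}\ge1$. Since $\delta_{3p}=0$, some word $z$ is active at order $3p$.

If $|z|>p$, then $z$ is idle at order $|z|$. If $|z|\le p$, then $s(z)\ge3p-|z|>|z|$, and by Lemma 3 the word $z$ is idle at order $|z|+s(z)+1$. In both cases an order larger than $p$ has positive slack, contradicting $E=0$. ∎

### 3.2 Second-Order Term

**Theorem 2.** *For $k\ge2$ and $n\ge250k^2$,*
$$S(n,k)\le\frac{2k-1}{2k+2}\,n-\frac{19}{36}\,k+O(1).$$

Inequality (4) charges for both $Y$ and $E$. If the block lengths are distinct, then $Y$ is at least about $k^2/2$. Repeating block lengths reduces $Y$, but we will show that it increases $E$. The constant $19/36$ comes from the best compromise.

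Let $w\in\{a,b\}^n$ have $k$ letters $b$, where $n\ge250k^2$. We must show that $X\ge19k/36-O(1)$. By Theorem 1 we may assume $k\ge5$, and then (4) gives
$$X\ge E+\frac\Delta4+\frac{3Y}{2k+2}-\frac12 .\tag{5}$$
If $E>k$, $\Delta>4k$, or $Y>k^2$, then $X\ge k-\frac12$ and we are done. For the rest of this subsection, assume that
$$E\le k,\qquad\Delta\le4k,\qquad Y\le k^2.\tag{6}$$

We have $p\ge(n+1)/(k+1)\ge200k$. By (3) and (6), $n+1\ge(k+1)(p-5k)>5p$. Since $E\le k$, we can choose orders
$$m_2\in[2.1p,\,2.2p],\qquad m_3\in[3.1p,\,3.2p]\qquad\text{with}\qquad\delta_{m_2}=\delta_{m_3}=0 .$$

Put $\ell=\lceil0.9p\rceil$. An integer $x$, or a block of length $x$, is *long* if $\ell\le x\le M$. For distinct long $x,y$, let $z_{xy}=z_{yx}$ be the Lyndon rotation of $a^xba^yb$.

**Lemma 5.** *No Lyndon word $z$ with $|z|\ge\ell$ is present at an order $m\ge2|z|+k+1$. In particular, for distinct long $x,y$, the string $w$ does not contain both*
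$$a^\ell b\,(a^xba^yb)^2a^\ell\qquad\text{and}\qquad a^\ell b\,(a^yba^xb)^2a^\ell .$$

*Proof.* Suppose $z$ is such a word. If $s(z)\le|z|$, it is idle at orders $2|z|+1,\dots,2|z|+k+1$. If $s(z)>|z|$, Lemma 3 shows that it is idle at $|z|>k$ orders larger than $2|z|$. Since $2|z|>p$, both cases contradict $E\le k$.

For the second claim, let $z=z_{xy}$. The two displayed strings are substrings of $z^\infty$ of length $2|z|+2\ell+1$. Their occurrences in $z^\infty$ alternate and start at most $p$ apart. If both occurred in $w$, then $z$ would be present at order $2|z|+2\ell+1-p\ge2|z|+k+1$. ∎

Let $T$ be the simple graph on the long integers in which $x$ and $y$ are adjacent if $z_{xy}$ is active at order $m_2$. In that case $w$ contains the square of a rotation of $z_{xy}$, so both $x$ and $y$ are block lengths of $w$. If $x$ has a larger neighbor in $T$, let $x^+$ be its largest neighbor. Otherwise put $x^+=x$.

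For long $x,y,u$, define
$$f(x,y)=a^iba^xba^yb,\qquad f(x,y,u)=a^{j}ba^xba^yba^ub,$$
where $i$ and $j$ are chosen to make the lengths $m_2$ and $m_3$, respectively. The choice of these orders ensures that $1\le i,j\le\ell$.

**Lemma 6.** *Let $x,y,u$ be long.*

1. *If a closed walk in $G_{m_2}$ uses $f(x,y)$, then $x$ and $y$ are adjacent in $T$ (so $x\ne y$), and the walk also uses $f(y,x)$.*
2. *If a closed walk in $G_{m_3}$ uses $f(x,y,u)$, then $u=x$.*
3. *The graph $T$ is a forest.*
4. *We have $\sum_x(x^+-x)\le E$. In particular, $T$ has at most $E$ edges.*

*Proof.* (1) Suppose $f(x,y)$ lies on the walk of a word $z$ active at order $m_2$. Then $|z|<m_2$ is a period of $f(x,y)$. Shifting by this period maps the last $b$ to an earlier $b$, so $z$ is a rotation of $a^yb$ or of $a^xba^yb$. Lemma 5 excludes the first option, because $m_2\ge2p+k+1$. Hence $x\ne y$ and $z=z_{xy}$.

The same holds for $f(y,x)$, and $C_{m_2}(z_{xy})$ uses each of the two edges once. Since $\delta_{m_2}=0$, every closed walk is a linear combination of walks of active words. The claim follows.

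(2) Since $\delta_{m_3}=0$, the edge $f(x,y,u)$ lies on the walk of an active word $z$. As above, $|z|$ equals $u+1$, $y+u+2$, or $x+y+u+3$. The first period forces $x=y=u$, and the second forces $x=u$.

In the third case, $z$ is a rotation of $a^xba^yba^ub$. The closed walk $C_{m_2}(z)$ uses $f(x,y)$, $f(y,u)$, and $f(u,x)$. By part 1, the integers $x,y,u$ are distinct and the walk uses $f(y,x)$. But $f(y,x)$ is then not a substring of $z^\infty$, so this case cannot occur.

(3) Suppose $v_1,\dots,v_r$ is a cycle in $T$, with $r\ge3$, and put $v=a^{v_1}b\cdots a^{v_r}b$. The two-sided periodic extension of $v$ is covered by the strings
$$a^\ell ba^{v_i}ba^{v_{i+1}}ba^\ell\qquad(\text{indices modulo }r).$$
Consecutive ones overlap in more than $3\ell>m_2$ letters. Each is a substring of $z_{v_iv_{i+1}}^\infty$, and $z_{v_iv_{i+1}}$ is present at order $m_2$. Hence $\operatorname{CSub}_{m_2}(v)\subseteq\operatorname{Sub}_{m_2}(w)$. The closed walk $C_{m_2}(v)$ uses $f(v_1,v_2)$ but not $f(v_2,v_1)$, contradicting part 1.

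(4) For each pair $(x,i)$ with $x<i\le x^+$, consider the string $a^iba^xb$. Its length $m=i+x+2$ satisfies $p<m<m_2$. It has no period smaller than $m$, so it lies on no walk of a word active at order $m$.

It does lie on the closed walk $C_m(z_{xx^+})$. Moreover, it lies on $C_m(z_{yy^+})$, where $y<y^+$, only if $y=x$. Indeed, the block $a^x$ is preceded by a longer block, so $x$ is the smaller of the two block lengths.

For a fixed $m$, each $x$ belongs to at most one such pair. The corresponding walks are therefore independent modulo the walks of active words. So $\delta_m$ is at least the number of pairs with $i+x+2=m$. Summing over $m$ gives the inequality. Finally, $x$ has at most $x^+-x$ larger neighbors, which bounds the number of edges. ∎

Let $t$ be the number of blocks that are not long. Call an index $h$ *inner* if blocks $h-1,\dots,h+5$ all exist and are long. At most $D=7t+6$ of the indices $0,\dots,k$ are not inner. The next lemma shows that $T$ controls how often block lengths repeat.

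**Lemma 7.** *For every set $V$ of long integers, the number of inner indices $h$ with $x_h\in V$ is at most*
$$|V|+\sum_{x\in V}\deg_T(x)+D .$$

*Proof.* Say that a pair $(x,y)$ *occurs at $h$* if $(x_h,x_{h+1})=(x,y)$. We first prove two claims.

*Claim A. Let $h<h'$ be inner, with $x_h=x_{h'}=x$, and put $y=x_{h+1}$. Then $x$ and $y$ are adjacent in $T$, and $(y,x)$ occurs at an index strictly between $h$ and $h'$.*

Apply Lemma 1 at order $m_2$ to the occurrences of $a^\ell ba^xba^\ell$ around blocks $h$ and $h'$. The resulting closed walk uses $f(x,y)$. By Lemma 6(1), $x$ and $y$ are adjacent and the walk uses $f(y,x)$. In the string $U$ of Lemma 1, the blocks with a $b$ on both sides are $h,\dots,h'$. So $(y,x)$ occurs at some $i$ with $h\le i<h'$, and $i\ne h$ because $x\ne y$.

*Claim B. Let $x\ne y$. The pair $(x,y)$ occurs at no more than two inner indices. If it occurs at two, then $(y,x)$ occurs at no more than one.*

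Suppose $(x,y)$ occurs at inner indices $h<h'$, so that $h'\ge h+2$. Apply Lemma 1 at order $m_3$ to the two occurrences of $a^\ell ba^xba^yba^\ell$. By Lemma 6(2),
$$x_{i+2}=x_i\qquad\text{for }h\le i\le\min(h'-1,\,h+2).$$
Hence blocks $h,\dots,h+3$ have lengths $x,y,x,y$, and $w$ contains the first string of Lemma 5.

If $(x,y)$ occurred at three inner indices, we could take $h'\ge h+4$. Then $x_{h+4}=x$, and $w$ would contain the second string as well. If $(y,x)$ occurred at two inner indices, $w$ would contain the second string by symmetry. Both cases contradict Lemma 5.

Now call an inner index $h$ *returning* if $x_h=x_{h'}$ for some inner $h'>h$. Each length in $V$ belongs to at most one inner index that is not returning.

Assign to each returning index the pair $(x,y)$ that occurs there. By Claim A it is an oriented edge of $T$, and by Claim B it is assigned at most twice. Suppose it is assigned to $h_1<h_2$. By Claim A, the pair $(y,x)$ occurs between $h_1$ and $h_2$, and again after $h_2$. By Claim B, one of these two indices is not inner. Different pairs occur at different indices, so at most $D$ pairs are assigned twice.

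The number of oriented edges starting in $V$ is $\sum_{x\in V}\deg_T(x)$, and the bound follows. ∎

*Proof of Theorem 2.* For $1\le j\le k$, let
$$V_j=\{M'-j+1,\dots,M'\}\cup\{M\}.$$
These integers are long, and $|V_j|\le j+1$. A block whose length is outside $V_j$ has depth at least $j$.

Let $c_j$ be the number of vertices outside $V_j$ that have a neighbor in $V_j$. Such a vertex $x$ satisfies $x\le M'-j<x^+$. So Lemma 6(4) gives $\sum_jc_j\le E$.

Since $T$ is a forest, at most $j$ edges lie inside $V_j$, and at most $j+c_j$ edges meet $V_j$. There are also at most $E$ edges in total. Hence
$$\sum_{x\in V_j}\deg_T(x)\le\min(2j+c_j,\,2E).$$
There are at least $k+1-D$ inner indices. By Lemma 7, the number of long blocks of depth at least $j$ is therefore at least
$$k-j-\min(2j+c_j,\,2E)-2D.\tag{7}$$

Sum (7) over $1\le j\le5k/9$. Use the first term of the minimum for $j\le2k/9$ and the second term for the remaining $j$. This bounds the total depth of the long blocks from below. Each of the other $t$ blocks has depth at least $0.1p-4k-1\ge14k$. Since $2Dk=14kt+12k$ and $E\le k$, we get
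$$
\begin{aligned}
Y&\ge14kt+\sum_{j\le5k/9}(k-j)-\sum_{j\le2k/9}2j-E-2E\Bigl(\frac k3+1\Bigr)-2Dk\\
&\ge\Bigl(\frac59-\frac{25}{162}-\frac4{81}\Bigr)k^2-\frac23Ek-O(k)\\
&=\frac{19}{54}k^2-\frac23Ek-O(k).
\end{aligned}
$$
Finally, (5) and $Y\le k^2$ give
$$X\ge E+\frac{3Y}{2k}-O(1)\ge\frac{19}{36}k-O(1).\qquad∎$$

### 3.3 Lower Bound

We now show that Theorem 2 is tight.

**Theorem 3.** *For $k\ge2$ and $n\ge250k^2$,*
$$S(n,k)\ge\frac{2k-1}{2k+2}\,n-\frac{19}{36}\,k-O(1).$$
*Moreover, for every $n$, some binary string of length $n$ has at least $n-\sqrt{19n/6}-O(1)$ distinct squares.*

The construction joins two known patterns: increasing block lengths, as in [JMS14], followed by the triples of blocks from [FS98]. The gain comes from choosing where to switch.

**Lemma 8.** *Let $h\ge1$ and $0\le x_0<x_1<\dots<x_h=B\le M$. Let $w$ be the binary string whose block lengths are $x_0,\dots,x_h$, then the triples $(v,v-1,v)$ for $v=B+1,\dots,M$, and finally $M$. Then*
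$$|w|-\operatorname{Sq}(w)\le\lceil3M/2\rceil+(M-B)+1 .$$

> **Example.** With $x_0=0$, $x_1=B=1$, and $M=2$, we recover $\mathtt{babaababaabaa}$. The bound is $3+1+1=5$, which is exact.

*Proof.* Put $P=\sum_{i<h}(x_i+1)$. Then
$$|w|=P+(B+1)+\sum_{v=B+1}^M(3v+2)+M.\tag{8}$$

Suppose $\alpha,y,\beta$ are consecutive block lengths and $\beta\ge y$. Then $w$ contains $(a^iba^{y-i})^2$ for $0\le i\le\min(\alpha,y)$. We say that these squares have *type* $(y)$. Likewise, consecutive lengths $\alpha,x,y,x,\beta$ with $\beta\ge y$ give the squares $(a^iba^xba^{y-i})^2$ for the same range of $i$. These have type $(x,y,x)$. A square determines its type and the value of $i$.

If $M=B$, the types $(x_1),\dots,(x_h)$ give $P$ squares. If $M>B$, we find the following squares.

| Type | Range | Number of squares |
|---|---|---|
| $(x_i)$ | $1\le i<h$ | $x_{i-1}+1$ |
| $(B,B+1,B)$ | | $x_{h-1}+1$ |
| $(v-1)$ | $B<v\le M$ | $v$ |
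| $(v,v-1,v)$ | $B<v\le M$ | $v$ |
| $(v,v+1,v)$ | $B<v<M$ | $v$ |
| $(M)$ | | $M$ |

In both cases the total is $P+\sum_{v=B+1}^M3v$. There are also $\lfloor M/2\rfloor$ squares that are powers of $a$. Subtracting these counts from (8) gives the bound. ∎

*Proof of Theorem 3.* For the first claim, put $g=\lfloor2k/9\rfloor$ and $h=k-3g-1\ge1$. In Lemma 8, take $B=M-g$ and $x_i=B-h+i$. The string has $k+1$ blocks, and its length is $(k+1)(M+1)-1-Y_0$, where
$$Y_0=\frac{(h+g)(h+g+1)}2+g^2=\frac{11}{54}k^2+O(k).$$
Choose $M=\lceil(n+1+Y_0)/(k+1)\rceil-1$. The length is then between $n$ and $n+k$, and $x_0\ge M-k\ge k$. Decrease $x_0$ until the length is exactly $n$. Lemma 8 still applies, and gives
$$n-\operatorname{Sq}(w)\le\frac32M+g+O(1)=\frac{3n}{2k+2}+\frac{11}{36}k+\frac29k+O(1)=\frac{3n}{2k+2}+\frac{19}{36}k+O(1).$$

For the second claim we may assume that $n$ is large. Take $B=M-\lfloor2M/5\rfloor$, and let $\{x_0,\dots,x_{h-1}\}$ range over the nonempty subsets of $\{0,\dots,B-1\}$. Then $P$ takes every value from $1$ to $B(B+1)/2$. By (8), the largest length obtained is
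$$N_M=\frac12B^2+\frac32(M^2-B^2)+O(M)=\frac{57}{50}M^2+O(M).$$
Let $M$ be the least integer with $N_M\ge n$. Then $M=\sqrt{50n/57}+O(1)$ and $N_M-n=O(M)$, so some choice of the subset gives length exactly $n$. By Lemma 8,
$$n-\operatorname{Sq}(w)\le\frac{19}{10}M+O(1)=\sqrt{19n/6}+O(1).\qquad∎$$

## AI Disclosure

This paper, including its proofs, was produced by Claude, an AI system made by Anthropic. The proofs have not been machine-checked.
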